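# Batch sampling on sparse file placements: a sharp and uniform-in-time diffusion approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budhiraja and Friedlander proved a finite-horizon central limit theorem for batch sampling in a coded storage system with $n$ servers, assuming that every set of $L$ servers stores the same number of files. We allow any placement that exposes all servers to equal demand. We show that their theorem holds exactly when a mean-square overlap parameter is $o(n^{-1/2})$. The threshold for the number of files is therefore $n^{3/2}$, whereas their assumption requires order $n^L$. Centered at the true mean, the same Gaussian limit holds as soon as the overlap tends to zero. For every load $\lambda<1$ and maximal overlap $o(1/\log n)$, it holds uniformly in time and in steady state.

## 1. Introduction

### 1.1 The model

Fix integers $1\le k<L$ and $\lambda>0$. A *placement* on $n$ servers is a family of weights $w_e\ge0$ indexed by the $L$-subsets $e\subset[n]$. Requests for files stored on $e$ arrive as a Poisson process of rate $\lambda w_e$. A request sends one job to each of the $k$ shortest queues in $e$, with ties broken uniformly. Service times are exponential with rate $k$. All placements in this paper are *balanced*:
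$$\sum_{e\ni i}w_e=L\qquad\text{for every } i\in[n].$$
The model of Budhiraja and Friedlander [1] is the *complete placement* $w_e=n/\binom nL$.

Define a symmetric stochastic matrix $P$ by $p_{ii}=0$ and $p_{ij}=\frac1{L(L-1)}\sum_{e\supset\{i,j\}}w_e$. Put
$$\delta=\frac1n\sum_{i,j}p_{ij}^2,\qquad \sigma=\max_i\sum_jp_{ij}^2,\qquad \varepsilon=\max_{i,j}p_{ij}.$$
Then $1/n\le\delta\le\sigma\le\varepsilon\le\sqrt\sigma$. For the complete placement, $\delta=\sigma=\varepsilon=1/(n-1)$.

Let $Q(t)\in\mathbb N_0^n$ be the vector of queue lengths. Set $U_h(x)=\frac1n\#\{i:x_i\ge h\}$ and $U^n(t)=(U_h(Q(t)))_{h\ge1}$. With $\varphi(m)=(m-L+k)_+$ and $f(v)=\mathbb E\,\varphi(\mathrm{Bin}(L,v))$, the mean-field equation is
$$\dot u_h=\lambda\big(f(u_{h-1})-f(u_h)\big)-k(u_h-u_{h+1}),\qquad h\ge1,\quad u_0=1. \tag{1.1}$$
It is well posed among tails of probability laws on $\mathbb N_0$ [1, 2]. For $\lambda<1$ it has the fixed point $\bar u_0=1$, $\bar u_{h+1}=\lambda f(\bar u_h)/k$.

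The limiting fluctuations solve the linear equation in $\ell^2$
$$dZ=A(u(t))Z\,dt+\Sigma(u(t))^{1/2}d\mathcal W, \tag{1.2}$$
where $\mathcal W$ is a cylindrical Brownian motion and, with $z_0=0$,
$$\begin{aligned}(A(u)z)_h&=\lambda\big(f'(u_{h-1})z_{h-1}-f'(u_h)z_h\big)-k(z_h-z_{h+1}),\\ \Sigma_{hh'}(u)&=\lambda\,\mathbb E[\chi_h\chi_{h'}]+k\,\mathbb I\{h=h'\}(u_h-u_{h+1}).\end{aligned}$$
Here $\chi_h$ counts how many of the $k$ smallest of $L$ independent samples with tails $u$ equal $h-1$.

### 1.2 Previous results

For the complete placement, [1] proves the central limit theorem (CLT) on bounded time intervals. Friedlander [2], following Li, Ramamoorthy and Srikant [3], proves the steady-state law of large numbers. For $k=1$ and complete sampling, Graham [4] proves the CLT both in and out of equilibrium, and Luczak and Norris [5] give a strong approximation.

For load balancing on graphs with $k=1$, Budhiraja, Mukherjee and Wu [6] prove a finite-horizon law of large numbers. Rutten and Mukherjee [7] prove a steady-state law of large numbers in a closely related model. They allow approximate balance and any diverging degree, and their error bound is an inverse power of the logarithm of the degree.

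Keliger and Ráth [8] obtain mean-field errors of order one over the degree, on bounded intervals, for network processes in which one vertex changes at a time. Shkolnikov and Yeung [9] prove a finite-horizon CLT for pairwise interacting diffusions on regular graphs of degree $\gg\sqrt n$, and show by an example that this threshold is sharp. Uniform-in-time CLTs are known for exchangeable diffusions [10].

To our knowledge, no CLT was known for batch sampling on sparse placements, even for $k=1$. We also know of no steady-state CLT for $k\ge2$, even on the complete placement.

### 1.3 New results

We take a sequence of balanced placements and assume:

**(I)** $Q(0)$ is a uniformly random permutation of a deterministic vector $q^n$, with $\sup_n\frac1n\sum_i(q^n_i)^2<\infty$ and $U(q^n)\to u(0)$ coordinatewise.

The *empty start* is $q^n=0$. Let $u^n$ and $u$ solve (1.1) from $U(q^n)$ and $u(0)$. Let $Z$ solve (1.2) with $Z(0)=0$, and put
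$$Z^n(t)=\sqrt n\,\big(U^n(t)-\mathbb EU^n(t)\big).$$
Processes converge in $D([0,T],\ell^2)$, for any fixed $T>0$.

**Theorem 1 (bounded intervals).** *Let $\lambda>0$ and assume (I).*

*(a) $\sup_{t\le T}\|\mathbb EU^n(t)-u^n(t)\|_1\le C\delta$. For the empty start, this supremum is also at least $c\delta$, where $c>0$.*

*(b) If $\delta\to0$, then $Z^n\Rightarrow Z$.*

*(c) If $\sqrt n\,\delta\to0$, then $\sqrt n(U^n-u^n)\Rightarrow Z$. For the empty start, the converse holds for every sequence of balanced placements.*

For $\lambda<1$ the system has a unique stationary law. We write $t=\infty$ for the stationary system and set $u^n(\infty)=u(\infty)=\bar u$. Let $Z^\infty$ be the stationary solution of (1.2) with $u\equiv\bar u$, constructed in Section 7.

**Theorem 2 (all times).** *Let $\lambda<1$ and $\varepsilon\log n\to0$. Assume (I) and $\sup_n\frac1n\sum_ie^{\theta_0q_i^n}<\infty$ for some $\theta_0>0$.*

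*(a) For all $t\in[0,\infty]$, we have $\|\mathbb EU^n(t)-u^n(t)\|_1\le C\sigma$ and $\mathbb E\|Z^n(t)\|_2^2\le C$.*

*(b) In the stationary system, $Z^n\Rightarrow Z^\infty$. Also $Z^n(t_n+\cdot)\Rightarrow Z^\infty$ whenever $t_n\to\infty$. With $d_{BL}$ the bounded-Lipschitz distance between laws,*
$$\sup_{t\ge0}d_{BL}\big(Z^n(t+\cdot),Z(t+\cdot)\big)\to0 .$$

*(c) $\mathbb EU^n_2(\infty)-\bar u_2\ge c\delta-o(\sigma)$. Consequently, if $\sigma=O(\delta)$, then $\sqrt n(U^n(\infty)-\bar u)\Rightarrow Z^\infty(0)$ if and only if $\sqrt n\,\delta\to0$.*

No connectivity or expansion is assumed. The condition $\sqrt n\,\sigma\to0$ already implies $\varepsilon\log n\to0$.

**The number of files.** With $I$ files, $P$ has at most $L(L-1)I$ nonzero entries. Cauchy–Schwarz gives $\delta\ge n/(L(L-1)I)$, so the approximation of [1] requires $I/n^{3/2}\to\infty$.

Conversely, suppose that each server stores $d$ equally popular files and that any two servers share at most one file. Then
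$$\delta=\sigma=\varepsilon=\frac1{(L-1)d}=\frac n{L(L-1)I}.$$
For $L=2$ this covers all $d$-regular graphs. For general $L$, take a prime $q\ge L$, the servers $[L]\times\mathbb F_q$, and as files the lines $\{(r,\alpha+r\beta):r\in[L]\}$ with $d$ prescribed slopes $\beta$. For all such placements:

| Centering | Bounded intervals | All times, $\lambda<1$ |
|---|---|---|
| ODE (empty start or steady state) | CLT iff $d/\sqrt n\to\infty$ | CLT iff $d/\sqrt n\to\infty$, given $d/\log n\to\infty$ |
| True mean | CLT if $d\to\infty$ | CLT if $d/\log n\to\infty$ |

**Theorem 1(c) contains the main theorem of [1].** On the complete placement, permuting $q^n$ does not affect the law of $U^n$. The process $X^n$ of [1] is the image of $\sqrt n(U^n-u^n)+\sqrt n(u^n-u)$ under the bounded map $z\mapsto(z_h-z_{h+1})_{h\ge0}$. The hypotheses of [1] give (I) and, by Cauchy–Schwarz, convergence of $X^n(0)$ in $\ell^1$. In the coordinates $u_h-u_{h+1}$, the vector field (1.1) is a continuous polynomial on $\ell^1$. Hence the deterministic part of $X^n$ converges to the solution of the linearized equation.

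**Method.** We follow single extra jobs in the nonexpansive coupling of Luczak and McDiarmid [11]. The main step, Lemma 5, shows that no neighborhood becomes congested in polynomial time. Extra jobs then disappear exponentially fast. We bound the bias by comparing generators, in the spirit of Gast [12], and the fluctuations by Poincaré-type inequalities, as is done for diffusions in [9].

## 2. Preliminaries

We treat two settings together.

- **Setting (F):** the hypotheses of Theorem 1 hold, times are at most $T$, and $\Delta=\delta$.
- **Setting (U):** the hypotheses of Theorem 2 hold, $n$ is large, and $\Delta=\sigma$. We decrease $\theta_0$ so that $\theta_0\le1$ and $\lambda e^{\theta_0}<1$, and put $\theta=\theta_0/4$.

The positive constants $c,C$ do not depend on $n$. In (F) they may depend on $T$. A quantity is *negligible*, written $\mathrm{negl}$, if it is $O(n^{-r})$ for every $r$, uniformly in the other variables.

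Put $a=\lambda L(L-1)$. Requests containing $i$ occur at rate $\lambda L$, and those containing both $i$ and $j$ at rate $ap_{ij}$. Write $\mathcal L$ and $S_t$ for the generator and semigroup of $Q$. Let $\mathbf 1_i$ be the $i$th unit vector and $D_iF(x)=F(x+\mathbf 1_i)-F(x)$.

### 2.1 The coupling

Mark each request for $e$ with a uniform ordering of $e$, used to break ties. Give each server a rate-$k$ Poisson clock of potential services. These data define the process $Q^x$ simultaneously for all initial states $x$.

**Lemma 1.** *The difference $Q^{x+\mathbf 1_i}(t)-Q^x(t)$ is a unit vector $\mathbf 1_{X_t}$ until a death time, and zero afterwards. The position $X$ moves only at a request containing it, and only within the requested set.*

*Let $H_t=Q^x_{X_t}(t)+1$ before death and $H_t=0$ afterwards. Then $H$ decreases by one at each service at $X$. Its only other possible change is an increase by one, at a request containing $X$ and another server $j$ with $Q^x_j\ge H$.*

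*Proof.* The claim for services is clear. At a request for $e\ni X$, the two systems order $e\setminus\{X\}$ in the same way. If neither selects $X$, the difference is unchanged. If both do, then $H$ increases by one, and some unselected server has length at least $H$. Otherwise only the lower system selects $X$, and the upper system selects instead a server $j$ with $Q^x_j\in\{H-1,H\}$. The extra job moves to $j$ and has height $Q_j^x+1$. ∎

Thus $x\mapsto Q^x(t)$ is increasing and is a contraction in $\ell^1$.

Write $i\to l$ if $i=l$, or if a chronological chain of requests in $[0,t]$, with consecutive sets intersecting, leads from $i$ to $l$. Put $\mathcal C_i=\{l:i\to l\}$ and $\mathcal B_l=\{i:i\to l\}$. Then $Q_l^x(t)$ depends only on the coordinates of $x$ in $\mathcal B_l$. The size of either set is dominated by a branching process in which each individual produces $L-1$ others at rate $\lambda L$. So for $t\le T$,
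$$\mathbb E|\mathcal C_i|^2+\mathbb E|\mathcal B_l|^2\le C_T,\qquad \mathbb E\big[|\mathcal B_l|(|\mathcal B_l|-1)\big]\le C_Tt. \tag{2.1}$$

### 2.2 Drift and moments

Let $N_h(e)=\#\{i\in e:x_i\ge h\}$. A request for $e$ sends $\varphi(N_h(e))$ jobs to queues of length at least $h$. With $J_h(x)=\frac1n\sum_ew_e\varphi(N_h(e))$, this gives
$$\mathcal LU_h=\lambda(J_{h-1}-J_h)-k(U_h-U_{h+1}),\qquad J_0=k,\qquad J_h\le kU_h. \tag{2.2}$$
The inequality follows from $\varphi(m)\le km/L$ and balance. Likewise $f(v)\le kv$, and
$$f'(v)=L\,\mathbb P(\mathrm{Bin}(L-1,v)\ge L-k),\qquad 0\le\lambda f'(v)\le\min(\lambda L,av).$$

Let $s_q(z)$ be the probability that a queue of length $q$ is selected when the other $L-1$ queues have lengths $z$. It increases in $z$, decreases in $q$, and is invariant under a common shift. It also satisfies $s_q(z)\le\#\{j:z_j\ge q\}$. For a law $\mu$ with tails $u$, put $\beta_q(\mu)=\lambda L\int s_q\,d\mu^{\otimes(L-1)}$. Counting the selected queues of length $q$ gives
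$$\mu(q)\beta_q(\mu)=\lambda\big(f(u_q)-f(u_{q+1})\big). \tag{2.3}$$

Let $\mu_t$ have tails $u^n(t)$, and let $\nu_t=\mu_t^{\otimes n}$. By (2.3), $\nu_t$ is the law of $n$ independent birth–death chains with birth rates $\beta_q(\mu_t)\le\lambda L$ and death rate $k$. Denote their joint generator by $\bar{\mathcal L}_t$.

**Lemma 2.** *In (F), $\sum_hh\,(\mathbb EU^n_h(t)+u^n_h(t))\le C$. In (U), there is a unique stationary law, and $\mathbb EU^n_h(t)+u^n_h(t)\le Ce^{-\theta_0h}$ for all $t\in[0,\infty]$.*

*Proof.* The first claim holds because each queue receives jobs at rate at most $\lambda L$. For the second, let $z=e^{\theta_0}$ and $G=\sum_h(z^h-1)U_h$. By (2.2),
$$\mathcal LG\le k(z-1)\Big(\lambda-(1-\lambda z)\sum_{h\ge1}z^{h-1}U_h\Big)\le C-cG.$$
This bounds $\mathbb EG(Q(t))$, and the same computation applies to (1.1). Every state leads to $0$, so Foster's criterion gives convergence to a unique stationary law. Fatou's lemma gives the bound at $t=\infty$. ∎

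### 2.3 A Lyapunov function

**Lemma 3.** *Let $K\ge1$ and $0<\vartheta\le1/4$. There is an increasing $V$ with $V(0)=0$ and $V(h)\asymp e^{\vartheta h}$ for $h\ge1$ such that*
$$b\,(V(h+1)-V(h))-k\,(V(h)-V(h-1))\le-cV(h)$$
*whenever $1\le h<K$ and $0\le b\le L$, or $h\ge K$ and $0\le b\le k/2$.*

*Proof.* Define the increments $d_h=V(h)-V(h-1)$ by $d_1=1$, $d_{h+1}=\frac k{2L}d_h$ for $h<K$, and $d_{h+1}=e^\vartheta d_h$ for $h\ge K$. The left side is at most $-kd_h/4$, and $V(h)\le Cd_h$. ∎

Both the linearization of (1.1) and the difference of two solutions satisfy an equation
$$\dot z_h=b_{h-1}z_{h-1}-(b_h+k)z_h+kz_{h+1},\qquad z_0=0,$$
where $b_h(t)$ is $\lambda$ times a tangent or secant slope of $f$. This is the forward equation of a birth–death chain killed at $0$, so it contracts $\ell^1$. In particular $\sup_t\|u^n(t)-u(t)\|_1\to0$.

In (U), Lemma 2 gives $b_h\le k/2$ for all large $h$, so Lemma 3 applies. Let $\Phi^n(t,s)$ be the propagator of $A(u^n(\cdot))$, and put $\|z\|_*=\sum_he^{\theta h/2}|z_h|$. Then
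$$\|\Phi^n(t,s)z\|_*\le Ce^{-c(t-s)}\|z\|_*,\qquad \|u^n(t)-\bar u\|_*\le Ce^{-ct}. \tag{2.4}$$
The same bounds hold with $u$ or $\bar u$ in place of $u^n$.

### 2.4 Reduction to polynomial times

**Lemma 4.** *In (U) there is a constant $B\ge1$ with the following property. Let $t_*=n^B$ and $s\ge0$. With probability $1-O(n^{-4})$, the process $Q$ agrees from time $s+t_*$ onwards with the coupled copy $Q'$ started empty at time $s$. The same holds if $Q$ is stationary.*

*Proof.* The integer $\mathcal D(t)=\|Q(t)-Q'(t)\|_1$ is nonincreasing, and $\mathbb E\mathcal D(s)\le Cn$. Let $M=\lceil5\theta_0^{-1}\log n\rceil$. By Lemma 2, $\mathbb P(\max_iQ_i(t)>M)\le Cn^{-4}$ for each $t$.

Suppose that $\mathcal D(t)>0$ and $\max_iQ_i(t)\le M$. Choose $i$ with $Q_i(t)>Q_i'(t)$. With probability at least $ce^{-\lambda LM}$, the interval $(t,t+M]$ contains at least $M$ services at $i$ and no request containing $i$. In that case $\mathcal D$ decreases. Summing over $N$ successive intervals gives
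$$\mathbb P(\mathcal D(s+NM)>0)\le Cn^{-4}+Cne^{\lambda LM}/N.$$
Take $N=\lceil n^5e^{\lambda LM}\rceil$. ∎

Thus a time $t\in[t_*,\infty]$ may be replaced by time $t_*$ for the empty start. The means and variances of the $U_h^n$ change in total by at most $C\sum_h\min(n^{-4},e^{-\theta_0h})=O(n^{-3})$. By (2.4), the ODE solution changes negligibly. **It therefore suffices to prove Theorem 2(a,b) for times at most $2t_*$. In Sections 3–7, times in (U) are restricted to this range.**

## 3. No neighborhood becomes congested

Define $\rho_K(x)=\max_i\sum_jp_{ij}\mathbb I\{x_j>K\}$.

**Lemma 5.** *In (U) there is $\eta_0\in(0,k/(4a)]$ with the following property. For each $\eta\in(0,\eta_0]$ there is $K_1$ such that, uniformly over $K$ and $x$ with $\rho_K(x)\le\eta$,*
$$\mathbb P\big(\rho_{K+K_1}(Q^x(t))>2\eta\text{ for some }t\le2t_*\big)=\mathrm{negl}.$$

*Proof.* **Step 1: a reference chain with a strict margin.** Fix $\lambda'\in(\lambda,1)$, and let $\mu'$ be the law whose tails are the fixed point for load $\lambda'$. By (2.3),
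$$k\mu'(q+1)=b'_q\mu'(q),\qquad b'_q:=(\lambda'/\lambda)\beta_q(\mu').$$
The numbers $b'_q$ lie in $(0,L]$ and decrease to zero.

For a large integer $m$, set $b_q=b'_q$ for $q<m$ and $b_q=k/2$ for $q\ge m$. The *reference chain* has birth rates $b_q$ and death rate $k$. Its stationary law $\mu$ is proportional to $\mu'$ on $[0,m]$ and is geometric with ratio $1/2$ afterwards. Hence, as $m\to\infty$,
$$\|\mu-\mu'\|_1\le2\mu'(m)=2\mu'(m-1)b'_{m-1}/k=o(b'_{m-1}).$$
For $q<m$ we have
$$b_q-\beta_q(\mu)\ge(1-\lambda/\lambda')b'_{m-1}-a\|\mu-\mu'\|_1.$$
For $q\ge m$ we have $\beta_q(\mu)\le a\mu([m,\infty))$, which tends to zero as $m\to\infty$. We can therefore fix $m$ and $\gamma>0$ such that
$$b_q\ge\beta_q(\mu)+2\gamma\qquad\text{for all }q.$$
Set $\eta_0=\min(\gamma,k/4)/a$, and choose $K_1$ with $\mu((K_1,\infty))\le\eta/2$.

**Step 2: domination.** Put $\alpha_{i,q}(y)=\lambda\sum_{e\ni i}w_es_q(y_{e\setminus i})$. Call $y$ *regular* if $\rho_{K_1}(y)\le\eta$ and $\alpha_{i,q}(y)\le\beta_q(\mu)+\gamma$ for all $i$ and all $q\le m$. Since $\alpha_{i,q}$ decreases in $q$, a regular $y$ satisfies $\alpha_{i,q}(y)+\gamma\le b_q$ for every $q$.

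Let $E=\{j:x_j>K\}$. We construct a process $Y$ with $Y(0)=0$ that uses the same service clocks as $Q=Q^x$. Let $\zeta_0$ be the first time that $Y$ is not regular. Up to $\zeta_0$, force $Y_i$ to jump up whenever $i\notin E$, $Q_i=K+Y_i$, and queue $i$ receives a job. This preserves $Q_i\le K+Y_i$ for $i\notin E$.

The rate of forced jumps at $i$ is at most
$$\alpha_{i,Y_i}(Y)+a\sum_{j\in E}p_{ij}\le\alpha_{i,Y_i}(Y)+\gamma\le b_{Y_i}.$$
Add jumps of $Y_i$ alone to bring its total birth rate to $b_{Y_i}$. After $\zeta_0$, let the coordinates of $Y$ be independent reference chains. At all times:

- each $Y_i$ is a reference chain in the joint filtration;
- at most $k$ coordinates jump simultaneously;
- two given coordinates jump simultaneously at rate at most $a\varepsilon$.

Before $\zeta_0$ we have $\rho_{K+K_1}(Q)\le2\eta$. It remains to show that $\mathbb P(\zeta_0\le2t_*)$ is negligible.

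**Step 3: concentration.** Fix a symmetric increasing function $g:\mathbb N_0^{L-1}\to[0,1]$ and $\kappa>0$. Put $\bar g=\int g\,d\mu^{\otimes(L-1)}$. We claim that, uniformly in $i$ and $t\ge0$,
$$\mathbb P\Big(\sum_{e\ni i}\frac{w_e}Lg(Y_{e\setminus i}(t))>\bar g+\kappa\Big)=\mathrm{negl}. \tag{3.1}$$
The argument is a dynamic analogue of Finner's generalized Hölder inequality [13].

Let $\Pi_\tau$ be the semigroup of $L-1$ independent reference chains. For $e\ni i$ and $s\le t$, define
$$G_e(s)=(\Pi_{t-s}e^{\kappa g})(Y_{e\setminus i}(s))\in[1,e^\kappa].$$
The drift of $G_e$ comes only from simultaneous jumps, so it is at most $C\varepsilon$. Set
$$c_e=\frac{w_e}{kL(L-1)\varepsilon},\qquad \Lambda=\sum_{e\ni i}c_e=\frac1{k(L-1)\varepsilon},\qquad G=\prod_{e\ni i}G_e^{c_e}.$$
For $j\ne i$ we have $\sum_{e\supset\{i,j\}}c_e\le1/k$. So at any jump, the exponents of the affected factors sum to at most one. If these factors are multiplied by $r_e$, the weighted arithmetic–geometric mean inequality gives
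$$\prod_er_e^{c_e}-1\le\sum_ec_e(r_e-1).$$
The drift of $G$ is therefore at most
$$G\sum_ec_e\frac{\operatorname{drift}(G_e)}{G_e}\le C\varepsilon\Lambda G\le CG. \tag{3.2}$$

Fix $r$, and let $t_0=(t-C_r\log n)_+$ with $C_r$ large. Outside an $\mathcal F_{t_0}$-event of probability $O(n^{-r})$,
$$(\Pi_{t-t_0}g)(Y_{e\setminus i}(t_0))\le\bar g+\kappa/4\qquad\text{for all }e\ni i. \tag{3.3}$$
Indeed, a reference chain started at zero is stochastically below $\mu$, which settles the case $t_0=0$. It also shows that $\max_jY_j(t_0)=O(\log n)$ with the required probability. By Lemma 3, a reference chain started at such a height hits zero within time $C_r\log n$ with probability $1-o(1)$. By then it has coalesced with the monotonically coupled chain started at zero. This proves (3.3).

On (3.3), Hoeffding's lemma gives $G(t_0)\le\exp(\Lambda(\kappa\bar g+3\kappa^2/8))$. By (3.2) and Markov's inequality, the probability in (3.1) is at most
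$$O(n^{-r})+n^{CC_r}e^{-5\kappa^2\Lambda/8}.$$
Since $\Lambda/\log n\to\infty$, the claim follows.

**Step 4: all times.** Apply (3.1) to $g=s_q$ for $q\le m$, and to $g(z)=\frac1{L-1}\#\{j:z_j>K_1\}$. This shows that $\mathbb P(Y(t)\text{ is not regular})$ is negligible. The total jump rate of $Y$ is at most $Cn$, so after $\zeta_0$ it stays constant for time $1/n$ with probability at least $c$. Hence
$$\mathbb P(\zeta_0\le2t_*)\le Cn\int_0^{2t_*+1}\mathbb P(Y(t)\text{ is not regular})\,dt=\mathrm{negl}.\qquad∎$$

We record the form in which Lemma 5 will be used. By Lemma 2, Hoeffding's inequality and $\sum_jp_{ij}^2\le\varepsilon$, there is a fixed $K$ such that a sample from $\nu_s$ has $\rho_K\le\eta_0/4$, except with negligible probability. The same holds for $Q(0)$, because the coordinates of a random permutation are negatively associated [14]. Apply Lemma 5 and increase $K$. Except with negligible probability,
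$$\rho_K(Q(0))\le\frac{\eta_0}4,\qquad \rho_K(x)\le\frac{\eta_0}4\ \text{ for }x\sim\nu_s,\qquad \rho_K(Q(s))\le\frac{\eta_0}2. \tag{3.4}$$
Changing at most $L$ coordinates increases $\rho_K$ by at most $L\varepsilon\le\eta_0/2$. This $K$ is fixed from now on.

## 4. The effect of one or two extra jobs

Call $F:\mathbb N_0^n\to\mathbb R$ *admissible* if
$$|D_iF|\le1\ \text{ for all } i,\qquad |D_iD_jF|\le(P+P^2)_{ij}\ \text{ for all } i\ne j.$$

**Lemma 6.** *Let $F$ be admissible and $i\ne j$.*

*(a) In (F), $|D_iD_jS_\tau F|\le C\Theta_{ij}$, where $\Theta=Pe^{(2aT+1)P}$.*

*(b) In (U), suppose that $\rho_K(x)\le\eta_0$, and let $H$ be as in Lemma 1. Then*
$$\mathbb P(H_\tau\ge h)\le Ce^{\theta(x_i-h)-c\tau}+\mathrm{negl}\qquad(h\ge1), \tag{4.1}$$
$$|D_iD_jS_\tau F(x)|\le Ce^{\theta x_i-c\tau}(p_{ij}+\sigma)+\mathrm{negl}. \tag{4.2}$$

*Proof.* Couple four systems, started from $x$, $x+\mathbf 1_i$, $x+\mathbf 1_j$ and $x+\mathbf 1_i+\mathbf 1_j$. Let $X$ and $X'$ be the positions of the extra jobs in the second and third systems, relative to the first. Unit vectors and matrix entries indexed by a dead job are taken to be zero.

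Let $\zeta$ be the first time that a request contains both $X$ and $X'$. Its intensity is $ap_{XX'}$. Before $\zeta$, no event involves both extra jobs. They therefore occupy distinct servers, and the fourth system equals $Q^x+\mathbf 1_X+\mathbf 1_{X'}$.

Let $\tilde H$ be the height of the extra job in the fourth system relative to the third. Then $\tilde H=H$ before $\zeta$, and
$$|D_iD_jS_\tau F(x)|\le\mathbb E\big[(P+P^2)_{X_\tau X'_\tau};\zeta>\tau\big]+\mathbb P(\zeta\le\tau,H_\tau>0)+\mathbb P(\zeta\le\tau,\tilde H_\tau>0). \tag{4.3}$$

(a) Before $\zeta$ the two jobs do not move simultaneously, and each moves from $l$ to $l'$ at rate at most $ap_{ll'}$. So the matrix $m_s(l,l')=\mathbb P(X_s=l,X'_s=l',\zeta>s)$ satisfies, entrywise,
$$m_s\le m_0+a\int_0^s(Pm_r+m_rP)\,dr.$$
Iteration gives $m_s(l,l')\le(e^{asP})_{il}(e^{asP})_{jl'}$. The first term in (4.3) is thus at most $((P+P^2)e^{2aTP})_{ij}\le\Theta_{ij}$. Similarly, $\mathbb P(\zeta\le\tau)\le aT\Theta_{ij}$.

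(b) Take $K_1$ from Lemma 5 with $\eta=\eta_0$, and let $\zeta_*$ be the first time that $\rho_{K+K_1}(Q^x)>2\eta_0$. Then $\mathbb P(\zeta_*\le\tau)$ is negligible.

By Lemma 1, the upward rates of $H$ and $\tilde H$ are always at most $\lambda L$. Before $\zeta_*$, they are at most $2a\eta_0\le k/2$ at heights $h\ge K+K_1+2$. Lemma 3 with $\vartheta=\theta$ therefore shows that
$$W_s=e^{cs}V(H_s)\mathbb I\{s<\zeta_*\},\qquad \tilde W_s=e^{cs}V(\tilde H_s)\mathbb I\{s<\zeta_*\}$$
are supermartingales, with $W_0\le Ce^{\theta x_i}$. Markov's inequality gives (4.1).

These two processes agree before $\zeta$, and a jump multiplies either by at most a constant. Also, every entry of $P^2$ is at most $\sigma$, by Cauchy–Schwarz. Put
$$y(s)=\mathbb E[W_s\,p_{X_sX'_s};\zeta>s].$$
Optional stopping at $\zeta$ in (4.3) gives
$$|D_iD_jS_\tau F(x)|\le Ce^{-c\tau}\Big(\sigma W_0+y(\tau)+\int_0^\tau y(s)\,ds\Big)+\mathrm{negl}. \tag{4.4}$$

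On $\{\zeta>s\}$ we have $p_{X_sX'_s}\le p_{ij}+\sum_rp_{X_rX'_r}$. The sum runs over the times $r\le s$, $r<\zeta$, at which one of the two jobs moves. Apply optional stopping at each such time, and then use the bound $ap_{ll'}$ on the rates of moves:
$$y(s)\le p_{ij}W_0+\mathbb E\sum_rW_r\,p_{X_rX'_r}\le p_{ij}W_0+C\int_0^s\mathbb E\big[W_r(P^2)_{X_rX'_r}\big]dr\le(p_{ij}+C\sigma s)W_0.$$
Insert this in (4.4) and decrease $c$ to obtain (4.2). ∎

## 5. The bias

**Proposition 7.** *In both settings, $|\mathbb EF(Q(t))-\nu_tF|\le Cn\Delta$ for every admissible $F$.*

*Proof.* **The dynamics.** All jump rates are bounded and $F$ is Lipschitz. Differentiating $s\mapsto\nu_sS_{t-s}F$ gives
$$\nu_0S_tF-\nu_tF=\int_0^t\nu_s\big[(\mathcal L-\bar{\mathcal L}_s)S_{t-s}F\big]ds. \tag{5.1}$$
Fix $s$, put $G=S_{t-s}F$, and let $x\sim\nu_s$. The service terms of the two generators cancel.

Let $\mathcal S\subset e$ be the set selected by a request for $e$ in state $x$. Adding its jobs one at a time, the arrival part of $\nu_s\mathcal LG$ is
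$$\lambda\sum_ew_e\sum_{i\in e}\mathbb E\Big[\mathbb I\{i\in\mathcal S\}\,D_iG\Big(x+\sum_{j\in\mathcal S,\,j<i}\mathbf 1_j\Big)\Big].$$
Let $x'$ be $x$ with the coordinates in $e\setminus\{i\}$ resampled independently. By balance and the definition of $\beta_q$, the arrival part of $\nu_s\bar{\mathcal L}_sG$ is
$$\lambda\sum_ew_e\sum_{i\in e}\mathbb E\big[\mathbb I\{i\in\mathcal S\}\,D_iG(x')\big].$$
The two arguments of $D_iG$ differ only on $e\setminus\{i\}$. Passing between them by unit steps gives
$$|\nu_s(\mathcal L-\bar{\mathcal L}_s)G|\le\lambda\sum_ew_e\sum_{\substack{i,j\in e\\ i\ne j}}\mathbb E\Big[(1+x_j+x'_j)\sup_z|D_iD_jG(z)|\Big], \tag{5.2}$$
where $z$ ranges over states that agree with $x$ outside $e\setminus\{i\}$.

In (F), Lemmas 2 and 6(a) bound (5.2) by
$$C\sum_{i,j}p_{ij}\Theta_{ij}=C\operatorname{tr}\big(P^2e^{(2aT+1)P}\big)\le Cn\delta,$$
since the eigenvalues of $P$ lie in $[-1,1]$.

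In (U), Lemma 2, (3.4) and (4.2) bound it by $Cn\sigma e^{-c(t-s)}+\mathrm{negl}$. Here and below, the exceptional events in (3.4) contribute negligibly, by Cauchy–Schwarz and the trivial bounds on differences of $G$. In both settings, (5.1) is $O(n\Delta)$.

**The initial law.** Now put $G=S_tF$ and $x=Q(0)$, and let $y\sim\nu_0$ be independent of $x$. Define the hybrids $z^m=(x_1,\dots,x_m,y_{m+1},\dots,y_n)$. Write $G_{jm}(\alpha,\beta)$ for the value of $G$ at $z^m$ with coordinates $j,m$ replaced by $\alpha,\beta$.

Given $x_1,\dots,x_{m-1}$, the law of $y_m$ is a mixture. It puts mass $1/n$ on each $x_j$ with $j<m$, and distributes the remaining mass according to the conditional law of $x_m$. Using also the exchangeability of $x_j$ and $x_m$,
$$\begin{aligned}\mathbb EG(z^m)-\mathbb EG(z^{m-1})&=\frac1n\sum_{j<m}\mathbb E\big[G_{jm}(x_j,x_m)-G_{jm}(x_j,x_j)\big]\\&=\frac1{2n}\sum_{j<m}\mathbb E\big[G_{jm}(x_j,x_m)+G_{jm}(x_m,x_j)-G_{jm}(x_j,x_j)-G_{jm}(x_m,x_m)\big].\end{aligned}$$
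The last bracket is a sum of $(x_j-x_m)^2$ values of $-D_jD_mG$. They are taken at states that agree with $z^m$ outside $\{j,m\}$ and whose coordinates $j,m$ are at most $x_j\vee x_m$.

Sum over $m$. In (F) the total is at most $\frac Cn\sum_{j,m}\Theta_{jm}\le C$. In (U) we have $\rho_K(z^m)\le\rho_K(x)+\rho_K(y)$, so (3.4) and (4.2) bound the total by $C(1+n\sigma)$. Since $n\Delta\ge1$, the proposition follows. ∎

The function $F(x)=\sum_{i,h}\pm\mathbb I\{x_i\ge h\}$ is admissible for every choice of signs. Hence
$$\frac1n\sum_i\sum_{h\ge1}\big|\mathbb P(Q_i(t)\ge h)-u^n_h(t)\big|\le C\Delta. \tag{5.3}$$
This proves the upper bounds on the bias in Theorems 1(a) and 2(a).

For the lower bounds we need two refinements. Consider the empty start, and put $m_l(t)=\mathbb P(Q_l(t)\ge1)$. For $t\le T$,
$$\frac1n\sum_l|m_l(t)-u_1(t)|\le C_T\delta t,\qquad \max_l|m_l(t)-u_1(t)|\le C_T\varepsilon t^2. \tag{5.4}$$
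The first bound follows from (5.1), because there is now no initial error. For the second, take $F=\mathbb I\{x_l\ge1\}$. Then $|D_iD_jS_\tau F|\le2\mathbb P(i,j\in\mathcal B_l)$, with $\mathcal B_l$ taken at time $\tau$. By (2.1), the right side of (5.2) is at most $C_T\varepsilon(t-s)$.

## 6. Variance bounds

For $\ell^2$-valued variables, write $\operatorname{Var}Y=\mathbb E\|Y-\mathbb EY\|_2^2$. Define the nonlinear remainder by $R(t)=\mathcal R(Q(t))$, where
$$\mathcal R_h(x)=J_h(x)-f(u^n_h(t))-f'(u^n_h(t))\big(U_h(x)-u^n_h(t)\big).$$

**Proposition 8.** *The following hold uniformly in $t$.*

*(a) In both settings, $\operatorname{Var}F(Q(t))\le Cn$ if $\|D_iF\|_2\le1$ for all $i$.*

*(b) In (U), $n\operatorname{Var}U^n_h(t)\le Ce^{-2\theta h}$.*

*(c) In both settings, if $\Delta\to0$, then $n\operatorname{Var}R(t)\to0$.*

*Proof.* Let $\Gamma(F,G)(x)=\sum_y\mathcal L(x,y)\langle F(y)-F(x),G(y)-G(x)\rangle$. The martingales $S_{t-s}F(Q^x(s))$ and $S_{t-s}G(Q^x(s))$ give
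$$\operatorname{Cov}\big(F(Q^x(t)),G(Q^x(t))\big)=\int_0^t\mathbb E\,\Gamma(S_\tau F,S_\tau G)(Q^x(t-\tau))\,d\tau. \tag{6.1}$$
The spectral gap of random transpositions [15] gives, for a uniformly permuted vector $x$,
$$\operatorname{Var}G(x)\le\frac1{2n}\sum_{i<j}\mathbb E\|G(x^{ij})-G(x)\|_2^2,$$
where $x^{ij}$ is $x$ with coordinates $i,j$ exchanged. Each jump of $Q$ consists of at most $k$ unit steps, and each server is involved in jumps at bounded rate. Therefore
$$\operatorname{Var}F(Q(t))\le \mathcal I+C\int_0^t\mathcal J_k(\tau)\,d\tau, \tag{6.2}$$
where
$$\mathcal I=\frac1{2n}\sum_{i<j}\mathbb E\|S_tF(Q(0)^{ij})-S_tF(Q(0))\|_2^2,\qquad \mathcal J_r(\tau)=\sum_i\mathbb E\max_{\|y-Q(t-\tau)\|_1\le r}\|D_iS_\tau F(y)\|_2^2 .$$
A transposition consists of $2|x_i-x_j|$ unit steps at $i$ and $j$.

**(a), (b).** In (F), part (a) follows from (6.2) and $\ell^1$ contraction. In (U), we have $\|D_iS_\tau F\|_2\le\mathbb P(H_\tau\ge1)$. So (3.4), (4.1) and Lemma 2 give
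$$\mathcal I\le Cne^{-ct}+\mathrm{negl},\qquad \mathcal J_k(\tau)\le Cne^{-c\tau}+\mathrm{negl}. \tag{6.3}$$
This proves (a).

For $F=nU_h$ we have $D_iS_\tau F=\mathbb P(H_\tau=h)$. The same argument gives $n\operatorname{Var}U_h^n\le Ce^{-2\theta h}+\mathrm{negl}$, which proves (b) when $e^{2\theta h}\le n$. For larger $h$, use $n\operatorname{Var}U_h^n\le n\mathbb EU^n_h\le Cne^{-4\theta h}$.

**(c).** Take $F=n\mathcal R$. Define the local fields
$$\Xi_{l,h}(x)=\sum_{e\ni l}w_e\mathbb I\{N_h(e\setminus l)\ge L-k\}-f'(u^n_h(t)),\qquad \Xi_l=\sup_{h\ge1}|\Xi_{l,h}|\le L.$$
The vector $D_lF(x)$ vanishes except at level $h=x_l+1$, where it equals $\Xi_{l,h}(x)$.

We first show that these fields are small on average. Put $\Psi=\sum_{l,h}\Xi_{l,h}^2$. For $i\ne j$,
$$|D_i\Xi_{l,h}|\le Cp_{li},\qquad \sum_l|D_iD_j\Xi_{l,h}|\le Cp_{ij}.$$
A unit step affects only one level $h$. The product rule therefore gives $|D_i\Psi|\le C$ and $|D_iD_j\Psi|\le C(P+P^2)_{ij}$, so $\Psi/C$ is admissible. Under $\nu_t$, the field $\Xi_{l,h}$ has mean zero. By the Efron–Stein inequality, its variance is at most $Cu_h^n(t)\sum_jp_{lj}^2$. Thus $\nu_t\Psi\le Cn\delta$, and Proposition 7 yields
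$$\sum_l\mathbb E\,\Xi_l(Q(t))^2\le Cn\Delta. \tag{6.4}$$

Let $\varepsilon_l=\max_jp_{lj}$. Then $\sum_l\varepsilon_l^2\le n\delta$ and $|\Xi_l(y)-\Xi_l(x)|\le C\varepsilon_l\|y-x\|_1$. If $\|y-x\|_1\le r$, Lemma 1 and Jensen's inequality give
$$\|D_iS_\tau F(y)\|_2^2\le C\,\mathbb E\sum_{l\in\mathcal C_i}\big(\Xi_l(Q^x(\tau))^2+r^2\varepsilon_l^2\big).$$
Take $x=Q(t-\tau)$ and sum over $i$. Each $l$ is counted $|\mathcal B_l|$ times. For fixed $T'$ and $r$, Cauchy–Schwarz, (2.1), (6.4) and $\Xi_l\le L$ give
$$\sup_{\tau\le T'\wedge t}\mathcal J_r(\tau)\le C_{T'}\,n\,(\sqrt\Delta+r^2\delta)=o(n). \tag{6.5}$$

Next we bound $\mathcal I$ for $t\le T'$, writing $x=Q(0)$. Pairs with $|x_i-x_j|\le r$ contribute at most $Cr^2\mathcal J_{2r}(t)=o(n)$. For the other pairs, let $z=F(Q^{x^{ij}}(t))-F(Q^x(t))$. Then
$$\|z\|_2^2\le\|z\|_\infty\|z\|_1\le L|\mathcal C_i\cup\mathcal C_j|\cdot2L|x_i-x_j|.$$
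By (2.1) and the second-moment bound in (I), these pairs contribute at most $C_{T'}n/r$. Since $r$ is arbitrary, $\mathcal I=o(n)$ uniformly for $t\le T'$.

With (6.2) and (6.5), this proves (c) in (F). In (U), it remains to account for $\tau>T'$ and for $\mathcal I$ when $t>T'$. By (6.3), these contribute at most $Cne^{-cT'}+\mathrm{negl}$. Let $n\to\infty$ and then $T'\to\infty$. ∎

Part (b) completes the proof of Theorem 2(a). It also gives $\mathbb E\|Z^n(t)\|_*\le C$ in (U).

## 7. The central limit theorems

Assume $\Delta\to0$, which is automatic in (U). Put $(\nabla z)_h=z_{h-1}-z_h$, with $z_0=0$. Apply Dynkin's formula with (2.2), and subtract its expectation:
$$dZ^n=A(u^n(t))Z^n\,dt+\lambda\sqrt n\,\nabla\big(R(t)-\mathbb ER(t)\big)dt+dM^n. \tag{7.1}$$
By Proposition 8(c), the integral of the norm of the middle term over any interval of fixed length tends to zero in mean.

The martingale $M^n$ has jumps of norm at most $k/\sqrt n$. Its predictable covariance has density $\Sigma^n(Q(t))$, where
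$$\Sigma^n_{hh'}(x)=\frac\lambda n\sum_ew_e\chi_h(x_e)\chi_{h'}(x_e)+k\,\mathbb I\{h=h'\}\big(U_h(x)-U_{h+1}(x)\big).$$
The function $n\Sigma^n_{hh'}/C$ is admissible, and $\nu_t\Sigma^n_{hh'}=\Sigma_{hh'}(u^n(t))$. By Propositions 7 and 8(a),
$$\Sigma^n_{hh'}(Q(t))-\Sigma_{hh'}(u^n(t))\to0\quad\text{in }L^2,\text{ uniformly in }t.$$

Let $s_n\to s_\infty\in[0,\infty]$. We use the martingale functional CLT [16, Theorem 7.1.4]: finite-dimensional martingales with uniformly vanishing jumps, whose predictable covariances converge in probability to a continuous deterministic function, converge to the Gaussian martingale with that covariance. It applies to any finite set of coordinates of $M^n(s_n+\cdot)-M^n(s_n)$.

Moreover, $\Sigma^n_{hh}\le CU_{h-1}$. By Doob's inequality and Lemma 2, the coordinates above level $m$ are uniformly small in $\ell^2$ as $m\to\infty$. Hence the martingale increments converge in $D([0,T],\ell^2)$ to $\int_0^\cdot\Sigma(u(s_\infty+t))^{1/2}d\mathcal W(t)$.

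The operators $A(u^n(s_n+t))$ are bounded on $\ell^2$ and converge in norm to $A(u(s_\infty+t))$, uniformly for $t\le T$. Gronwall's inequality and the continuous mapping theorem applied to (7.1) give
$$Z^n(s_n+\cdot)-\Phi^n(s_n+\cdot,s_n)Z^n(s_n)\ \Rightarrow\ Z^{[s_\infty]}. \tag{7.2}$$
Here $Z^{[s]}$ solves (1.2) along $u(s+\cdot)$, starting from zero.

Taking $s_n=0$ proves **Theorem 1(b)**. Together with (5.3), this proves sufficiency in **Theorem 1(c)**.

Now work in (U). The operator $\Sigma(u)$ is a mixture of operators $vv^{\mathsf T}$ over jump vectors $v$. By Lemma 2, $\|v\|_*^2$ has bounded mean under this mixture. So (2.4) gives, for the propagator $\Phi$ along $u$ or $\bar u$,
$$\|\Phi(t,s)\Sigma(u(s))^{1/2}\|_{HS}\le Ce^{-c(t-s)}.$$
Consequently
$$Z^\infty(t)=\int_{-\infty}^te^{(t-s)A(\bar u)}\Sigma(\bar u)^{1/2}d\mathcal W(s)$$
is well defined. The same bound and $u(t)\to\bar u$ show that both $Z^{[\infty]}(T'+\cdot)$ and $Z(T'+\cdot)$ converge in law to $Z^\infty$ as $T'\to\infty$.

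Let $t_n\to\infty$, and apply (7.2) on $[0,T'+T]$ with $s_n=t_n-T'$. By (2.4) and Proposition 8(b),
$$\mathbb E\sup_{t\ge0}\|\Phi^n(t_n+t,s_n)Z^n(s_n)\|_2\le Ce^{-cT'}.$$
Letting $n\to\infty$ and then $T'\to\infty$ gives $Z^n(t_n+\cdot)\Rightarrow Z^\infty$. Section 2.4 extends this to arbitrary $t_n\to\infty$ and to the stationary system.

Finally, every sequence of times has a subsequence converging in $[0,\infty]$. Along it, $Z^n(t_n+\cdot)$ and $Z(t_n+\cdot)$ have the same limit law. This gives the uniform statement and proves **Theorem 2(b)**. ∎

## 8. Sharpness

Consider the empty start. Put $\xi_i=\mathbb I\{Q_i(t)\ge1\}$, $m_i=\mathbb E\xi_i$ and $v=u_1(t)$. We bound $\mathbb ER_1(t)$ from below.

### 8.1 Positive correlations

Every jump of $Q$ connects comparable states, and $S_\tau$ preserves increasing functions. For increasing $F$ and $G$, every term of $\Gamma$ in (6.1) is therefore nonnegative. So increasing functions of $Q(t)$ are positively correlated. This is Harris's association argument [17]. We need a quantitative version: for $i\neq j$,
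$$\operatorname{Cov}(\xi_i,\xi_j)\ge c\sum_{e\supset\{i,j\}}w_e\int_0^{t\wedge1}\tau\,\mathbb P\big(Q_e(t-\tau)=0\big)\,d\tau. \tag{8.1}$$

To prove it, take $F=\mathbb I\{x_i\ge1\}$, $G=\mathbb I\{x_j\ge1\}$, $\tau\le1$, and a state with $x_i=0$. Requests whose tie-breaking order begins with $i$ occur at rate $\lambda$, and they lead to a state at least $x+\mathbf 1_i$. Hence
$$\Gamma(S_\tau F,S_\tau G)(x)\ge\lambda\,D_iS_\tau F(x)\,D_iS_\tau G(x).$$
The event that no clock involving $i$ rings gives $D_iS_\tau F(x)\ge c$.

For $e\supset\{i,j\}$ with $x_e=0$, consider the following event. Exactly one clock involving a server of $e$ rings in $[0,\tau]$, and it is a request for $e$ with $i$ in position $k$ and $j$ in position $k+1$. This event has probability at least $cw_e\tau$. On it, $j$ stays empty in the system started from $x$ and becomes busy in the system started from $x+\mathbf 1_i$. These events are disjoint for distinct $e$, so
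$$D_iS_\tau G(x)\ge c\tau\sum_{e\supset\{i,j\}}w_e\mathbb I\{x_e=0\}.$$
Now (6.1) gives (8.1).

### 8.2 The remainder

Let $\xi'_l$ be independent Bernoulli variables with means $m_l$, independent of $\xi$. Put $\psi(m_e)=\mathbb E\varphi(\sum_{l\in e}\xi'_l)$. This function is multilinear, and
$$\partial_i\partial_j\psi(m_e)=\mathbb P\Big(\sum_{l\in e\setminus\{i,j\}}\xi'_l=L-k-1\Big)\in[0,1].$$

We use the usual replacement argument for comparing associated variables with independent ones. Label $e$ as $1,\dots,L$, and replace $\xi_r$ by $\xi'_r$ successively in $\mathbb E\varphi(\sum\xi_l)$. Step $r$ decreases the expectation by
$$\operatorname{Cov}\Big(\xi_r,\ \mathbb I\Big\{\sum_{l<r}\xi'_l+\sum_{l>r}\xi_l\ge L-k\Big\}\Big).$$
This is nonnegative by association. For $r=L-1$ it equals $\operatorname{Cov}(\xi_{L-1},\xi_L)\,\partial_{L-1}\partial_L\psi(m_e)$.

Average over the labelings, and expand $\psi$ to second order at $(v,\dots,v)$. At that point $\psi=f(v)$ and $\partial_i\psi=f'(v)/L$. By balance, the constant and linear terms cancel in $\mathbb ER_1$. We obtain
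$$\mathbb ER_1\ge\frac cn\sum_ew_e\sum_{\{i,j\}\subset e}\partial_i\partial_j\psi(m_e)\operatorname{Cov}(\xi_i,\xi_j)+\frac1n\sum_ew_e\sum_{\{i,j\}\subset e}\partial_i\partial_j\psi(m^*_e)(m_i-v)(m_j-v), \tag{8.2}$$
where $m_e^*$ lies on the segment from $(v,\dots,v)$ to $m_e$.

### 8.3 Completion of Theorem 1

By (5.4), both $v$ and every $m_l$ equal $\lambda kt+O(t^2)$, uniformly over placements. For small $t$, all the mixed derivatives in (8.2) are therefore of order $t^{L-k-1}$. Also $\mathbb P(Q_e(s)=0)\ge e^{-\lambda L^2s}$, so (8.1) gives $\operatorname{Cov}(\xi_i,\xi_j)\ge ct^2p_{ij}$.

Use both bounds of (5.4), with $\varepsilon\le1$, in the last term of (8.2). This gives
$$\mathbb ER_1(t)\ge t^{L-k-1}(ct^2-Ct^3)\,\delta\ge c'\,t^{L-k+1}\delta\qquad(t\le t_0),$$
where $c'$ and $t_0>0$ do not depend on the placement.

By (2.2), the bias $y=\mathbb EU^n-u$ satisfies
$$\dot y_1=-\lambda\,\mathbb ER_1-(\lambda f'(u_1)+k)y_1+ky_2.$$
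Integrating over $[0,t_0\wedge T]$ yields
$$\max_{t\le T}\big(|y_1(t)|+|y_2(t)|\big)\ge c\delta. \tag{8.3}$$
This completes **Theorem 1(a)**.

Suppose that $\sqrt n(U^n-u)\Rightarrow Z$. Let $t_n$ attain the maximum in (8.3), and consider any subsequence along which $t_n\to t$. For $h=1,2$, the variables $\sqrt n(U^n_h(t_n)-u_h(t_n))$ converge in law to $Z_h(t)$. They have bounded variances by Proposition 8(a). Tightness then bounds their means, so they are uniformly integrable. Their means therefore converge to $\mathbb EZ_h(t)=0$. By (8.3), $\sqrt n\,\delta\to0$. This completes **Theorem 1(c)**. ∎

### 8.4 Completion of Theorem 2

Let $t\to\infty$ with $n$ fixed. Association, (8.1) and (8.2) pass to the stationary law, with $v=\lambda$. By (5.3) and Lemma 4,
$$\sum_l|m_l-\lambda|\le Cn\sigma. \tag{8.4}$$
By monotonicity and (5.4), the stationary values satisfy $m_l\ge u_1(t)-C_t\varepsilon$ for every fixed $t$. Since $u_1(t)\to\lambda$, we get $\min_lm_l\ge\lambda-o(1)$. Hence
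$$(m_i-\lambda)(m_j-\lambda)\ge-o(1)\big(|m_i-\lambda|+|m_j-\lambda|\big).$$
By (8.4), the last term of (8.2) is at least $-o(\sigma)$.

Call $e$ *typical* if $m_l\le(1+\lambda)/2$ for all $l\in e$. By (8.4) and balance, the other sets have total weight at most $Cn\sigma$. For typical $e$ we have $\partial_i\partial_j\psi(m_e)\ge c$. Association also gives $\mathbb P(Q_e=0)\ge((1-\lambda)/2)^L$.

Let $p'_{ij}\le p_{ij}$ be the contribution of typical sets to $p_{ij}$. Then (8.1) gives $\operatorname{Cov}(\xi_i,\xi_j)\ge cp'_{ij}$. The first term of (8.2) is thus at least
$$\frac cn\sum_{i,j}(p'_{ij})^2\ge c\Big(\delta-\frac{2\varepsilon}n\sum_{i,j}(p_{ij}-p'_{ij})\Big)\ge c\delta-C\varepsilon\sigma.$$
Therefore $\mathbb ER_1\ge c\delta-o(\sigma)$.

In stationarity $\mathbb E\mathcal LU_h=0$. Summing (2.2) over $h\ge1$ and over $h\ge2$ gives $\mathbb EU_1=\lambda$ and $k\,\mathbb EU_2=\lambda\,\mathbb EJ_1$. Hence
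$$\mathbb EU^n_2(\infty)-\bar u_2=\frac\lambda k\,\mathbb ER_1\ge c\delta-o(\sigma).$$
If $\sigma=O(\delta)$, this and Theorem 2(a) give $\|\mathbb EU^n(\infty)-\bar u\|_2\asymp\delta$. Theorem 2(b) then gives the equivalence in **Theorem 2(c)**. ∎

**Scope.** The proofs use exact balance and give no rate of convergence in the CLT. We do not know whether Theorem 2 remains true with $\varepsilon\to0$ in place of $\varepsilon\log n\to0$, or with $\delta$ in place of $\sigma$.
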